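\documentclass[twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{conjectureintro}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remintro}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}

\title[Optimal Seshadri bounds for adjoint divisors on threefolds]{Optimal lower bounds for Seshadri constants of adjoint divisors on threefolds in arbitrary characteristic}
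\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an ample divisor on a smooth projective threefold $X$ over an algebraically closed field of any characteristic. We prove that $\varepsilon(K_X+6A;x)\geq 2$ and $\varepsilon(K_X+5A;x)\geq 1$ at every closed point $x$. Both bounds are attained on $\bP^3$. This improves a theorem of R\"osler, who obtained the bound $\frac{1}{2\sqrt2}-\delta$ for $K_X+6A$ after discarding finitely many curves. As a consequence, $|2K_X+8A|$ is always basepoint--free, and $(2,8)$ is the lexicographically smallest pair of positive coefficients with this property.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Seshadri constant of an ample divisor $A$ on a smooth projective variety $X$ can be arbitrarily small, even if the dimension is fixed. Adjoint divisors $K_X+tA$ should behave better, because a very singular curve of small degree tends to have large canonical degree. In this paper we give a sharp form of this principle in dimension three.

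Our motivation is a variant of Fujita's freeness conjecture proposed by Murayama \cite{Mur24}. We state it in the form considered in \cite{Ros26}.

\begin{conjectureintro}
For every $n$ there are positive integers $e(n)$ and $f(n)$ such that $|e(n)K_X+f(n)A|$ has no basepoints whenever $A$ is an ample divisor on a smooth projective $n$--fold $X$ over an algebraically closed field.
\end{conjectureintro}

In characteristic zero, one can take $e(n)=1$ by Angehrn and Siu \cite{AS95}. For threefolds, Ein and Lazarsfeld \cite{EL93} proved Fujita's prediction that $|K_X+tA|$ is basepoint--free for all integers $t\geq n+1$. More recently, Han \cite{Han26} obtained a linear bound in all dimensions, and the preprint \cite{Ope26} gives the conjectured bound $n+1$. In positive characteristic, on the other hand, the examples of Gu, Zhang and Zhang \cite{GZZ22} rule out $e(n)=1$ already for surfaces.

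Murayama's approach to the conjecture goes through lower bounds for Seshadri constants of adjoint divisors. If $L$ is nef and $K_X+L$ is ample, then $\varepsilon(K_X+L;x)\geq 1/2$ on surfaces, by Bauer and Szemberg \cite{BS11} in characteristic zero and by \cite{Mur24} in general. On complex threefolds, these two papers deduce the bounds $1/8$ and $1/5$, respectively, from effective freeness. In the same way, \cite{EL93} gives $\varepsilon(K_X+5A;x)\geq1$ on complex threefolds, but this argument is unavailable in positive characteristic. For threefolds in any characteristic, R\"osler \cite[Theorem B]{Ros26} showed that, given $x$ and $\delta>0$, the inequality
\begin{equation}\label{eq:rosler}
\frac{(K_X+6A).C}{\mult_xC}\geq\frac{1}{2\sqrt2}-\delta
\end{equation}
fails for at most finitely many curves $C$ through $x$. The remaining curves are not controlled by his theorem, so it does not bound the Seshadri constant itself.

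\subsection{Strategy and main results}

We remove the exceptional curves from \eqref{eq:rosler} and determine the optimal constant.

\begin{thmletter}[Corollary~\ref{cor:main}]\label{thmA}
Let $X$ be a smooth projective threefold over an algebraically closed field of any characteristic, and let $A$ be an ample divisor on $X$. Then every curve $C\subset X$ and every closed point $x\in C$ satisfy
\[
\frac{(K_X+6A).C}{\mult_xC}\geq2.
\]
More generally, $\varepsilon(K_X+tA;x)\geq t-4$ for all closed points $x$ and all real $t\in[4,6]$.
\end{thmletter}

Equality holds for every line in $\bP^3$, so the constant cannot be raised even after discarding finitely many curves. The range is optimal too: the bound $t-4$ fails for every $t>6$ (Remark~\ref{rem:sharp}). To our knowledge, the bound $2$ is new also over the complex numbers. We actually prove a numerical version, Theorem~\ref{thm:main}, in which $6A$ is replaced by any ample divisor $L$ with $L^{\dim V}.V\geq6^{\dim V}$ for all subvarieties $V$. This covers the divisors $K_X+4A+B+B'$ of \cite[Theorem 4.1]{Ros26}. It also improves the constant $1/5$ above to $2/7$, in every characteristic.

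The bound $2$ is what is needed to find the best coefficients in the conjecture for $n=3$.

\begin{thmletter}[Theorem~\ref{thm:free}]\label{thmB}
With $X$ and $A$ as in Theorem~\ref{thmA}, the linear system $|2K_X+8A|$ is basepoint--free. The lexicographically minimal value of $(e(3),f(3))$ is $(2,8)$.
\end{thmletter}

This answers the threefold case of a question in the introduction of \cite{Ros26}, where the value $(n,n(n+1))$ is mentioned as a possibility.

Let us outline the proof of Theorem~\ref{thmA}. The Seshadri constant is computed by a subvariety through $x$, and the hard case is that of a curve $C$. Write $d=A.C$ and $\mu=\mult_xC$. If $C$ lies on a smooth surface $S\subset X$, adjunction gives
\[
K_X.C+S.C+(C^2)_S\geq\mu(\mu-1)-2,
\]
and the Hodge index theorem bounds $(C^2)_S$. This is how the surface case is treated in \cite{BS11}. As in \cite{Ros26}, we find $S$ among the components of a divisor in $|A|_{\bQ}$ of large multiplicity at $x$. Such a surface may be singular along $C$, and curves of this kind are among those discarded in \eqref{eq:rosler}.

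We therefore allow $S$ to have any multiplicity $k\geq1$ along $C$. Put $\rho=\mult_xS/k$ and $y=S.C/k$. In Section~\ref{sec:curves} we define a substitute $z$ for the self--intersection of $C$, which satisfies
\[
K_X.C+y+z\geq\mu\Bigl(\rho+\frac{\mu}{\rho}-2\Bigr)-2 .
\]
The Hodge index theorem now only gives $z\leq kd^2$, which deteriorates with $k$. Two further inequalities make up for this when $z>0$:
\[
yz\leq d^3,\qquad (k-1)z\leq K_X.C+ky+3d.
\]
The first comes from counting sections, and shows that $S.C$ is small if $z$ is large. The second comes from the conductor of $S$, and then shows that $K_X.C$ is large if $S$ is singular along $C$. No vanishing theorem of Kodaira type and no classification of threefolds enters the proof of Theorem~\ref{thmA}.

\begin{remintro}
The analog of Theorem~\ref{thmA} in dimension $n$ would be $\varepsilon(K_X+(n+1+s)A;x)\geq s$ for $0\leq s\leq2$. We do not prove this for $n\geq4$: our argument uses that a surface containing $C$ is a divisor in $X$. We also do not determine the optimal constant on threefolds for $t>6$.
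\end{remintro}

\subsection{Notation and basic definitions}

\begin{itemize}[leftmargin=0.9cm]
\item The ground field is algebraically closed, of any characteristic. Varieties, and in particular curves, surfaces and threefolds, are integral and projective.
\item Divisors are Cartier. For a $\bQ$--divisor $A$, the set of effective $\bQ$--divisors $D\sim_{\bQ}A$ is denoted by $|A|_{\bQ}$.
\item A \emph{resolution} of a surface $S$ is a birational morphism $T\to S$ from a smooth surface. The \emph{minimal resolution} of $S$ is that of its normalization $S^\nu$. It contracts no $(-1)$--curve, its canonical divisor is non--negative on all contracted curves, and every resolution factors through it.
\item We often denote a divisor class and its pull--backs by the same letter. For instance, if $S\subset X$ is a prime divisor and $P$ is a divisor on a resolution of $S$, then $S.P$ is the degree on $P$ of the pull--back of $\cO_X(S)$.
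\item We consider the following condition on an ample $\bQ$--divisor $A$ on a threefold $X$:
\begin{equation}\label{eq:star}
A^{\dim V}.V\geq1\quad\text{for every subvariety $V\subseteq X$ of positive dimension.}\tag{$*$}
\end{equation}
It holds automatically if $A$ is integral.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

We collect here the facts about multiplicities, surfaces and Seshadri constants that we need. Throughout, $X$ is a smooth threefold and $x\in X$ is a closed point.

\subsection{Multiplicities and counting sections}

The first lemma is standard; see for example \cite[Section 2.1]{Ros26}.

\begin{lemma}\label{lem:mult}
\leavevmode
\begin{enumerate}[(1)]
\item If $S\subset X$ is a prime divisor and $C\not\subset S$ is a curve, then $S.C\geq\mult_xS\cdot\mult_xC$.
\item If $A$ is an ample $\bQ$--divisor with $A^3\geq1$ and $r<1$, then some $D\in|A|_{\bQ}$ has $\mult_xD>r$.
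\end{enumerate}
\end{lemma}

The next lemma bounds the normal bundle of a surface from above. Its proof counts sections along a flag, as in the construction of Okounkov bodies \cite{LM09}.

\begin{lemma}\label{lem:volume}
Let $A$ be an ample $\bQ$--divisor on $X$, let $S\subset X$ be a prime divisor, and let $P$ be a nef $\bR$--divisor on a resolution $T$ of $S$. Then
\[
(A^3)\,(S.P)\,(P^2)\leq(A.P)^3.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $P$ and homogeneous of degree three in each of $A$ and $P$. So we may assume that $A$ is integral and that $P$ is a smooth irreducible very ample curve on $T$. We may also assume $S.P>0$.

Filter $H^0(X,lA)$ by the order of vanishing along $S$. The $i$--th graded piece embeds into $H^0(T,lA-iS)$, which we filter in turn by the order of vanishing along $P$. A line bundle of degree $c$ on $P$ has at most $\max\{c+1,0\}$ independent sections. Hence
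\begin{align*}
h^0(X,lA)&\leq\sum_{i,j\geq0}h^0\bigl(P,(lA-iS-jP)|_P\bigr)\\
&\leq\#\bigl\{(i,j,h)\in\bZ_{\geq0}^3\mid i\,(S.P)+j\,(P^2)+h\leq l\,(A.P)\bigr\}\\
&=\frac{(A.P)^3}{(S.P)(P^2)}\cdot\frac{l^3}{6}+O(l^2).
\end{align*}
Since $h^0(X,lA)=(A^3)\,l^3/6+O(l^2)$, the claim follows.
\end{proof}

\subsection{Adjoint divisors and nef classes on surfaces}

We use Mori's Cone Theorem, which holds in every characteristic \cite[Theorems 1.24 and 1.28]{KM98}. On a smooth variety $V$, the closed cone of curves is generated by its $K_V$--non--negative part and by rational curves $R$ with $0<-K_V.R\leq\dim V+1$. If $V$ is a surface, each $R$ can be taken to be a $(-1)$--curve, a fiber of a $\bP^1$--bundle structure on $V$, or a line in $V\cong\bP^2$. In particular,
\begin{equation}\label{eq:mori}
K_X+4A\text{ is nef whenever $A$ satisfies \eqref{eq:star}.}
\end{equation}
The following comparison with the minimal resolution is also used in \cite[Section 2.2]{Ros26}.

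\begin{lemma}\label{lem:minres}
Let $S$ be a prime divisor in a smooth threefold $Y$, and let $T\to S$ be its minimal resolution.
\begin{enumerate}[(1)]
\item For every nef $\bR$--divisor $P$ on $T$, we have $K_T.P\leq(K_Y+S).P$.
\item Let $H$ be an $\bR$--divisor on $Y$ with $H.R\geq1$ for all curves $R\subset S$. Then $K_T+3H$ is nef on $T$. If $T\not\cong\bP^2$, then $K_T+2H$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction and duality for $S^\nu\to S$, we can write $(K_Y+S)|_T\sim K_T+B$, where the push--forward of $B$ to $S^\nu$ is the conductor divisor, which is effective. By minimality, $-B$ is nef over $S^\nu$. The negativity lemma \cite[Lemmas 3.39 and 3.41]{KM98} gives $B\geq0$, which proves (1).

For (2), note that $H|_T$ is nef, so it suffices to test the curves $R$ of the Cone Theorem. None of them is contracted in $S$: for $(-1)$--curves this is minimality, and the others have $R^2\geq0$. Thus $H.R\geq1$. Finally, $-K_T.R\leq3$, and $-K_T.R\leq2$ unless $T\cong\bP^2$.
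\end{proof}

To apply these lemmas, we need to replace an effective curve by a nef one.

\begin{lemma}\label{lem:nefpart}
Let $\psi\colon T\to S$ be a resolution of a surface, and let $G$ be an effective divisor on $T$. There is a nef and effective $\bQ$--divisor $P$ on $T$ such that:
\begin{enumerate}[(1)]
\item $\psi_*P\leq\psi_*G$ as $1$--cycles;
\item $P.F=0$ for every $\psi$--contracted curve $F$, and $P.G=P^2$;
\item $P^2\geq\Gamma^2$ for every $\bQ$--divisor $\Gamma$ such that $\Gamma-G$ is supported on contracted curves.
\end{enumerate}
\end{lemma}

\begin{proof}
The contracted curves have negative definite intersection matrix. So there is a unique $\bQ$--divisor $G^*$ which is orthogonal to all of them and differs from $G$ by a combination of them. It is effective by the negativity lemma. For $\Gamma$ as in (3), we have $\Gamma^2=(G^*)^2+(\Gamma-G^*)^2\leq(G^*)^2$.

Let $G^*=P+Q$ be the Zariski decomposition \cite{Zar62,Bau09}. Thus $P$ and $Q$ are effective, $P$ is nef and orthogonal to the components of $Q$, and $Q^2\leq0$. This gives (1), and also (3) because $P^2\geq(G^*)^2$. If a contracted curve $F$ is not a component of $Q$, then both terms in $P.F+Q.F=0$ are non--negative. So $P.F=0$ for all contracted curves, and therefore $P.G=P.G^*=P^2$.
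\end{proof}

\subsection{Seshadri constants}

Let $\pi\colon\wt X\to X$ be the blow--up at $x$, with exceptional divisor $E$. The Seshadri constant of a nef $\bR$--divisor $M$ is
\[
\varepsilon(M;x)\coloneqq\inf_{C\ni x}\frac{M.C}{\mult_xC}=\max\{s\geq0\mid\pi^*M-sE\text{ is nef}\},
\]
where $C$ runs over the curves through $x$. It is homogeneous and superadditive in $M$. If $M$ is ample, then $\varepsilon(M;x)>0$, and $\pi^*M-sE$ is ample for $0<s<\varepsilon(M;x)$.

The next observation is due to Steffens \cite{Ste98}. We recall the proof to show that it is independent of the characteristic.

\begin{lemma}\label{lem:steffens}
Let $M$ be an ample divisor on $X$. Every subvariety $V\ni x$ of dimension $j>0$ satisfies $M^j.V\geq\varepsilon(M;x)^j\mult_xV$, and equality holds for at least one such $V$.
\end{lemma}

\begin{proof}
The class $N=\pi^*M-\varepsilon(M;x)E$ is nef but not ample. For the strict transform $\wt V$, we have $0\leq N^j.\wt V=M^j.V-\varepsilon(M;x)^j\mult_xV$. By the Nakai--Moishezon criterion for $\bR$--divisors (\cite{CP90}; see \cite{FM23} for arbitrary characteristic), some subvariety $W\subseteq\wt X$ of positive dimension has $N^{\dim W}.W=0$. It is not contained in $E$ because $N|_E$ is ample, and it meets $E$ because $M$ is ample. Take $V=\pi(W)$.
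\end{proof}

In the case of equality, we say that $V$ \emph{computes} $\varepsilon(M;x)$.

\section{Inequalities for curves on singular surfaces in threefolds}\label{sec:curves}

In this section we prove the inequalities announced in the introduction. There is no restriction on the singularities of the curve or of the surface.

\begin{proposition}\label{prop:curves}
Let $X$ be a smooth threefold, and let $x\in C\subset S\subset X$ be a closed point, a curve and a prime divisor. Put
\[
\mu\coloneqq\mult_xC,\qquad k\coloneqq\mult_CS,\qquad\rho\coloneqq\frac{\mult_xS}{k}\geq1,\qquad y\coloneqq\frac{S.C}{k}.
\]
There is a rational number $z$ with the following properties.
\begin{enumerate}[(1)]
\item\label{it:genus} $K_X.C+y+z\geq\rho\mu+\mu^2/\rho-2\mu-2$.
\item\label{it:hodge} $z\leq k\,(B.C)^2/(B^2.S)$ for every ample $\bQ$--divisor $B$ on $X$.
\item\label{it:positive} Suppose that $z>0$. If $A$ is an ample $\bQ$--divisor satisfying \eqref{eq:star} and $d=A.C$, then
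\[
yz\leq d^3\qquad\text{and}\qquad(k-1)z\leq K_X.C+ky+3d.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Blow up $x_1=x$, and then further points $x_2,\dots,x_r$ on the successive strict transforms of $C$, until we reach a threefold $X'$ on which the strict transform $C'$ is smooth. Let $g$ be the genus of $C'$. Let $\mu_i$ and $m_i$ be the multiplicities at $x_i$ of the strict transforms of $C$ and $S$. They are positive, and we put $\rho_i=m_i/k$. Thus $\mu_1=\mu$ and $\rho_1=\rho$.

Let $Y\to X'$ be the blow--up of $C'$, with exceptional divisor $G$. Denote by $E_i$ the total transform of the exceptional divisor over $x_i$, and by $S_Y\subset Y$ the strict transform of $S$. Then
\begin{equation}\label{eq:classes}
K_Y=K_X+2\sum_iE_i+G,\qquad S_Y=S-\sum_im_iE_i-kG.
\end{equation}
We have $E_i^3=1$ and $E_i.C'=\mu_i$. The product of $E_i$ with $E_j$ for $j\neq i$, or with a divisor from $X$, is numerically trivial. For divisors $D,D'$ on $X'$, we have $D.D'.G=0$ and $D.G^2=-D.C'$. Finally,
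\[
G^3=-\deg N_{C'/X'}=K_X.C+2\sum_i\mu_i+2-2g.
\]

Let $T\to S_Y$ be the minimal resolution, and let $\psi\colon T\to S$ be the induced map. By the above, the following hold on $T$, where $D$ is any divisor from $X$:
\begin{gather*}
D.E_i=0,\qquad D.G=k\,(D.C),\qquad E_i.E_j=-m_i\delta_{ij},\qquad E_i.G=k\mu_i,\\
G^2=-S.C+\sum_im_i\mu_i-k\Bigl(K_X.C+2\sum_i\mu_i+2-2g\Bigr).
\end{gather*}
Now define, on $T$,
\[
\Gamma\coloneqq G+\sum_i\frac{\mu_i}{\rho_i}E_i,\qquad z\coloneqq\frac{\Gamma^2}{k}.
\]
Since $\Gamma^2=G^2+k\sum_i\mu_i^2/\rho_i$, we obtain
\[
K_X.C+y+z=2g-2+\sum_i\mu_i\Bigl(\rho_i+\frac{\mu_i}{\rho_i}-2\Bigr).
\]
Every term of the sum is non--negative, as $\rho_i+\mu_i/\rho_i\geq2\sqrt{\mu_i}\geq2$. Keeping only the first one gives \ref{it:genus}. Since $B.\Gamma=k\,(B.C)$, the Hodge index theorem on $T$ gives \ref{it:hodge}.

Suppose now that $z>0$. The divisor $G|_T$ is effective with $\psi_*(G|_T)=kC$, and each $E_i|_T$ is supported on $\psi$--contracted curves. So Lemma~\ref{lem:nefpart} provides a nef and effective $\bQ$--divisor $P$ with
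\[
\psi_*P=k'C,\qquad0\leq k'\leq k,\qquad E_i.P=0,\qquad G.P=P^2\geq kz>0.
\]
As $P^2>0$, the divisor $P$ is not contracted, and so $k'>0$. If $y>0$, then Lemma~\ref{lem:volume} and $A^3\geq1$ give
\[
(k'ky)(kz)\leq(S.P)(P^2)\leq(k'd)^3,
\]
and hence $yz\leq d^3$. If $y\leq0$, this inequality is trivial.

Since $T$ dominates the minimal resolution of $S$, Lemma~\ref{lem:minres}(2) shows that $K_T+3A$ is the sum of a nef class and an effective one. Thus $K_T.P\geq-3k'd$. On the other hand, Lemma~\ref{lem:minres}(1) for $S_Y\subset Y$ and \eqref{eq:classes} give
\[
K_T.P\leq(K_Y+S_Y).P=k'(K_X.C+ky)-(k-1)P^2.
\]
Using $P^2\geq k'z$ and dividing by $k'$, we obtain the second inequality in \ref{it:positive}.
\end{proof}

\section{Optimal lower bounds for Seshadri constants on smooth threefolds}\label{sec:threefolds}

We distinguish cases according to the dimension of a subvariety computing the Seshadri constant. In the next two propositions, $X$ is a smooth threefold, $x\in X$ is a closed point, $t\in\{5,6\}$, and $A$ is an ample $\bQ$--divisor satisfying \eqref{eq:star} such that $tA$ is integral. We write
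\[
M\coloneqq K_X+tA,\qquad\varepsilon\coloneqq\varepsilon(M;x).
\]
By \eqref{eq:mori}, the class $M-(t-4)A$ is nef. In particular, $M$ is ample.

\begin{proposition}\label{prop:surface}
If $\varepsilon$ is computed by a surface, then $\varepsilon\geq t-4$.
\end{proposition}

\begin{proof}
Let $S$ be such a surface and put $m=\mult_xS$, so that $M^2.S=\varepsilon^2m$. Let $T$ be the minimal resolution of the strict transform $\wt S\subset\wt X$. On $T$ we have $E^2=-m$, and we consider the nef classes
\[
P\coloneqq\frac{M}{\varepsilon m},\qquad\gamma\coloneqq\frac{M-\varepsilon E}{\varepsilon m}.
\]
They satisfy $P^2=1/m$, $M.P=\varepsilon$, $\gamma^2=0$ and $E.\gamma=1$. Moreover, $D.\gamma=D.P$ for every divisor $D$ from $X$.

Put $a=A.P$. Then $\varepsilon\geq(t-4)a$, so we may assume $a<1$. The Hodge index theorem gives $ma^2\geq A^2.S\geq1$. Hence $m\geq2$, and
\begin{equation}\label{eq:m}
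m(1-a^3)=(1-a)(m+ma+ma^2)\geq(1-a)(m+\sqrt m+1)\geq4(1-a).
\end{equation}

The class $H=A+(M-\varepsilon E)/\varepsilon$ on $\wt X$ has degree at least one on every curve. Indeed, it restricts to the hyperplane class on $E$, and for curves not contained in $E$ we use \eqref{eq:star} and the nefness of $M-\varepsilon E$. Also $T\not\cong\bP^2$, since $E^2<0$ on $T$. By Lemma~\ref{lem:minres}(2), the class $K_T+2H=K_T+2A+2m\gamma$ is nef, so $K_T.\gamma\geq-2a$.

On the other hand, $K_{\wt X}+\wt S=K_X+S-(m-2)E$, and $S.P\leq ma^3$ by Lemma~\ref{lem:volume}. So Lemma~\ref{lem:minres}(1) gives
\[
-2a\leq K_T.\gamma\leq K_X.P+ma^3-(m-2).
\]
Together with \eqref{eq:m}, this yields
\[
\varepsilon=K_X.P+ta\geq m(1-a^3)-2+(t-2)a\geq2-(6-t)a\geq t-4.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:curve}
If $\varepsilon$ is computed by a curve, then $\varepsilon\geq t-4$.
\end{proposition}

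\begin{proof}
Let $C$ be such a curve, put $\mu=\mult_xC$ and $d=A.C\geq1$, and assume that $\varepsilon<t-4$. Since $M.C$ is an integer, we have
\[
(t-4)d\leq K_X.C+td\leq(t-4)\mu-1.
\]
It follows that $\mu>d$, so $\mu\geq2$, and that
\begin{equation}\label{eq:bad}
K_X.C\leq(t-4)(\mu-d)-4d-1\leq2\mu-6d-1.
\end{equation}

\medskip\noindent\emph{Step 1: Choice of a surface.}
We first note that
\[
2(\mu-d)\sqrt{\mu+d}>4(\mu-d)-(2d-1)=4\mu-6d+1.
\]
This is clear if $\mu+d\geq4$. Otherwise $\mu=2$, so that $\mu-d\leq1$ and $\mu+d\geq3$, and it follows from $4-2\sqrt3<1\leq2d-1$. By continuity, we can fix $d'$ with $d<d'<\mu$ and
\begin{equation}\label{eq:dprime}
2\sqrt{(\mu-d')(\mu^2-d^2)}>4\mu-6d+1.
\end{equation}

By Lemma~\ref{lem:mult}(2), there is $D\in|A|_{\bQ}$ with $D.C=d<d'\mult_xD$. Some component $S$ of $D$ then satisfies $S.C<d'\mult_xS$. Since $d'<\mu$, Lemma~\ref{lem:mult}(1) forces $C\subset S$. Let $k,\rho,y,z$ be as in Proposition~\ref{prop:curves}. By the choice of $S$, we have $y<\rho d'$.

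By Proposition~\ref{prop:curves}\ref{it:genus} and \eqref{eq:bad},
\begin{equation}\label{eq:sum}
y+z\geq\rho\mu+\frac{\mu^2}{\rho}-4\mu+6d-1.
\end{equation}
The inequality of arithmetic and geometric means and \eqref{eq:dprime} now give
\[
y+z-\rho d'-\frac{d^2}{\rho}\geq\rho(\mu-d')+\frac{\mu^2-d^2}{\rho}-(4\mu-6d+1)>0.
\]
In particular $z>d^2/\rho>0$. So Proposition~\ref{prop:curves}\ref{it:positive} applies and gives $yz\leq d^3$, whence $y<\rho d$. Since $y+z>\rho d+d^2/\rho$, we also have
\[
(\rho d-y)(z-\rho d)=\rho d\,(y+z)-yz-\rho^2d^2>0.
\]
To summarize,
\begin{equation}\label{eq:yz}
y<\rho d<z,\qquad z>d^2/\rho,\qquad yz\leq d^3.
\end{equation}

Next we apply Proposition~\ref{prop:curves}\ref{it:hodge} twice. For $B=A$ it gives
\begin{equation}\label{eq:kd}
z\leq kd^2.
\end{equation}
For $B=M$ it gives $z\leq\mu^2/\rho$, because $M.C=\varepsilon\mu$ and $M^2.S\geq\varepsilon^2k\rho$ by Lemma~\ref{lem:steffens}. Inserting this and $y<\rho d$ into \eqref{eq:sum}, we find
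\begin{equation}\label{eq:rho}
\rho(\mu-d)<4\mu-6d+1,\qquad\text{and in particular}\quad\rho<4.
\end{equation}

\medskip\noindent\emph{Step 2: The case $k=1$.}
Here $\rho$ is an integer. We have $d^2/\rho<z\leq d^2$, so $\rho\in\{2,3\}$. We also have $\rho d<z\leq d^2$, so $d>2$.

If $\rho=2$, then $\mu>2d-\frac12$ by \eqref{eq:rho}. From \eqref{eq:sum} and $y<2d$ we get
\[
z>\frac{\mu^2}{2}-2\mu+4d-1>\frac12\Bigl(2d-\frac12\Bigr)^2>d^2,
\]
where we used that $\mu^2/2-2\mu$ is increasing for $\mu\geq2$. If $\rho=3$, then $\mu>3d-1$ by \eqref{eq:rho}, and in the same way
\[
z>\frac{\mu^2}{3}-\mu+3d-1>\frac13(3d-1)^2>d^2.
\]
Both conclusions contradict \eqref{eq:kd}.

\medskip\noindent\emph{Step 3: The case $k\geq2$.}
The second inequality of Proposition~\ref{prop:curves}\ref{it:positive} and \eqref{eq:bad} give the first of the following inequalities, and \eqref{eq:sum} gives the second:
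\begin{equation}\label{eq:two}
(k-1)(z-y)\leq2\mu-3d-1+y,\qquad y+z\geq2\mu^{3/2}-4\mu+6d-1.
\end{equation}
As $z-y>0$, we may replace $k-1$ by $1$, and by $2$ if $k\geq3$. Eliminating $z$, we obtain
\begin{align}
3y&\geq9d+2\mu^{3/2}-6\mu,\label{eq:k2}\\
5y&\geq15d-1+2(2\mu^{3/2}-5\mu)\qquad\text{if }k\geq3.\label{eq:k3}
\end{align}
For every $c>0$, the inequality of arithmetic and geometric means gives $2\mu^{3/2}-3c\mu\geq-c^3$. We use it with $c=4/3$ in \eqref{eq:two}, with $c=2$ in \eqref{eq:k2}, and with $c=5/3$ in \eqref{eq:k3}. The result is
\begin{equation}\label{eq:three}
y+z\geq6d-\frac{91}{27},\qquad y\geq3d-\frac83,\qquad\text{and}\quad y\geq3d-\frac{277}{135}\ \text{ if }k\geq3.
\end{equation}
In particular $y>0$. We now reach a contradiction for every value of $d$.

\smallskip
\begin{itemize}[leftmargin=0.9cm,itemsep=\smallskipamount]
\item \underline{$d\geq6$.} From \eqref{eq:rho} and $\rho\geq1$ we get $3\mu>5d-1$, so $\mu>9$. Then $y>3d$ by \eqref{eq:k2}, and so $\rho>3$ by \eqref{eq:yz}. Now \eqref{eq:rho} gives $\mu>3d-1>16$, and \eqref{eq:k2} improves to $y>3d+\frac23\mu>4d$. This contradicts $y<\rho d<4d$.

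\item \underline{$5/3\leq d\leq6$.} The function $3d-\frac83-d^{3/2}$ is concave and positive at both ends of this interval. Hence $z>y>d^{3/2}$, which contradicts $yz\leq d^3$.

\item \underline{$1\leq d\leq5/3$ and $k=2$.} We have $y<z\leq2d^2$ by \eqref{eq:kd}. Expanding the inequality $(2d^2-y)(2d^2-z)\geq0$ and using $yz\leq d^3$, we get $y+z\leq2d^2+d/2$. With \eqref{eq:three}, this gives
\[
2d^2-\frac{11}{2}d+\frac{91}{27}\geq0.
\]
But the left hand side is convex, and takes the values $-\frac7{54}$ at $d=1$ and $-\frac{13}{54}$ at $d=\frac53$.

\item \underline{$1\leq d\leq5/3$ and $k\geq3$.} Put $u=3d-2\geq1$. By \eqref{eq:three}, we have $y\geq u-\frac7{135}$ and $z>\frac12(y+z)\geq u+\frac{17}{54}$. Therefore
\[
yz>u^2=d^3+(d-1)(8d-4-d^2)\geq d^3,
\]
which again contradicts \eqref{eq:yz}.\qedhere
\end{itemize}
\end{proof}

We can now prove the numerical version of Theorem~\ref{thmA}.

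\begin{thm}\label{thm:main}
Let $X$ be a smooth projective threefold, let $t\in\{5,6\}$, and let $L$ be an ample divisor such that
\[
L^3\geq t^3,\qquad L^2.S\geq t^2,\qquad L.C\geq t
\]
for all surfaces $S\subset X$ and all curves $C\subset X$. Then $K_X+L$ is ample, and
\[
\varepsilon(K_X+L;x)\geq t-4
\]
for every closed point $x\in X$.
\end{thm}

\begin{proof}
The $\bQ$--divisor $A=L/t$ satisfies \eqref{eq:star}, so we are in the setting of this section, with $M=K_X+L$. By Lemma~\ref{lem:steffens}, some subvariety $V$ computes $\varepsilon$. If $V=X$, then $\varepsilon^3=M^3\geq(t-4)^3A^3\geq(t-4)^3$, since $M-(t-4)A$ is nef. Otherwise, Proposition~\ref{prop:surface} or Proposition~\ref{prop:curve} applies.
\end{proof}

\begin{corollary}\label{cor:main}
Let $X$ be a smooth projective threefold and $x\in X$ a closed point.
\begin{enumerate}[(1)]
\item If $A_1,\dots,A_6$ are ample divisors, then $\varepsilon(K_X+A_1+\dots+A_6;x)\geq2$.
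\item If $A$ is an ample divisor and $t\in[4,6]$ is real, then $\varepsilon(K_X+tA;x)\geq t-4$.
\item If $L$ is a nef divisor and $K_X+L$ is ample, then $\varepsilon(K_X+L;x)\geq2/7$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a subvariety $V$ of dimension $j$, the number $(A_1+\dots+A_6)^j.V$ is a sum of $6^j$ positive integers. So (1) follows from Theorem~\ref{thm:main}. Parts (2) and (3) follow from (1), \eqref{eq:mori} and superadditivity, by writing
\begin{gather*}
K_X+tA=\frac{t-4}{2}(K_X+6A)+\frac{6-t}{2}(K_X+4A),\\
7(K_X+L)=\bigl(K_X+6(K_X+L)\bigr)+L.\qedhere
\end{gather*}
\end{proof}

\begin{remark}\label{rem:sharp}
If $A$ is a hyperplane in $X=\bP^3$, then $\varepsilon(K_X+tA;x)=t-4$ for all $t\geq4$. So Theorem~\ref{thm:main} and parts (1) and (2) of Corollary~\ref{cor:main} are sharp in every characteristic.

To see that part (2) does not extend beyond $t=6$, assume that the characteristic is not $2$ or $3$, and consider the smooth sextic
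\[
X=\{w^2=v^3+u_0^6-u_1^6+u_2^6\}\subset\bP(1,1,1,2,3).
\]
It avoids the singular points of the ambient space, so $\cO_X(1)$ defines an ample divisor $A$. We have $A^3=1$ and $K_X\sim-2A$. The curve $C=X\cap\{u_0-u_1=u_2=0\}$ has $A.C=1$ and a cusp at $x=[1:1:0:0:0]$. Hence $\varepsilon(K_X+tA;x)\leq(t-2)/2$, which is less than $t-4$ for every $t>6$. For $t=6$, this is a second example of equality in Theorem~\ref{thmA}.
\end{remark}

\section{Basepoint--freeness and separation of jets}\label{sec:free}

A divisor $B$ \emph{separates $\ell$--jets} at $x$ if the map $H^0(X,B)\to\cO_X(B)\otimes\cO_X/\fm_x^{\ell+1}$ is surjective. On a smooth threefold, $K_X+L$ has this property if $L$ is ample and $\varepsilon(L;x)>3+\ell$. This is due to Demailly \cite{Dem92} in characteristic zero, and to Musta\c{t}\u{a}--Schwede \cite{MS14} and Murayama \cite{Mur18} in positive characteristic. We need a variant in which almost one unit of the threshold $3+\ell$ is supplied by an effective divisor. The proof adapts theirs; for a related use of auxiliary divisors together with the Frobenius trace, see \cite{CTX15}.

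\begin{lemma}\label{lem:jets}
Let $X$ be a smooth threefold, $x\in X$ a closed point, $L$ a divisor and $\ell\geq0$ an integer. Let $D$ be an effective $\bQ$--divisor with $r\coloneqq\mult_xD<1$. If $L-D$ is ample and $\varepsilon(L-D;x)>3+\ell-r$, then $K_X+L$ separates $\ell$--jets at $x$.
\end{lemma}

\begin{proof}
The $\bQ$--divisor $H\coloneqq\pi^*(L-D)-(3+\ell-r)E$ on $\wt X$ is ample. For $s\geq1$, the map $\cO_X/\fm_x^s\to\pi_*\cO_{sE}$ is injective. Therefore a divisor $B$ separates $(s-1)$--jets at $x$ as soon as all sections of $\pi^*B$ on $sE$ extend to $\wt X$.

Suppose first that the characteristic is zero. The strict transform $\wt D=\pi^*D-rE$ has multiplicity at most $r<1$ at every point of $E$. So its multiplier ideal $\mathcal J$ is trivial near $E$ \cite[Proposition 9.5.13]{Laz04}. We have
\[
\pi^*(K_X+L)-(\ell+1)E=K_{\wt X}+\wt D+H.
\]
By Nadel vanishing \cite[Theorem 9.4.8]{Laz04}, the twist of $\mathcal J$ by this divisor has no $H^1$. Hence all sections of $\pi^*(K_X+L)$ on $(\ell+1)E$ extend.

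Now let the characteristic be $p>0$. Fix $b\geq1$ such that $bD$ is integral. For a power $q$ of $p$, write $q=cb+i$ with $0\leq i<b$, and put
\[
B\coloneqq K_X+qL-cbD,\qquad s\coloneqq(3+\ell)q-cbr.
\]
Then $\pi^*B-sE=cbH+\pi^*(K_X+iL)-i(3+\ell)E$. As $i$ takes only finitely many values, Serre vanishing allows us to fix $q$ so large that this divisor has no $H^1$. Then $B$ separates $(s-1)$--jets at $x$.

Choose local coordinates $u=(u_1,u_2,u_3)$ at $x$. Near $x$, trivialize $K_X$ by $du_1\wedge du_2\wedge du_3$, and $L$ and $qL$ by a local generator of $\cO_X(L)$ and its $q$--th power. The trace of the $q$--th power Frobenius gives a map $H^0(X,K_X+qL)\to H^0(X,K_X+L)$. On Taylor series at $x$, with $\mathbf 1=(1,1,1)$, it is given by
\[
\sum_\lambda a_\lambda u^\lambda\longmapsto\sum_\delta\bigl(a_{q\delta+(q-1)\mathbf 1}\bigr)^{1/q}u^\delta .
\]
Let $F$ be the initial form of a local equation of $cbD$. It has degree $cbr<q$. Fix a monomial $u^\alpha$ occurring in $F$.

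Let $\beta$ be a multi--index with $|\beta|\leq\ell$. The monomial $h=u^{q\beta+(q-1)\mathbf 1-\alpha}$ has degree less than $s$, so it is the initial form of a global section of $B$. Multiplying by the section defining $cbD$, we get a section of $K_X+qL$ with initial form $Fh$, of degree $q|\beta|+3(q-1)$. Its trace has no terms of degree less than $|\beta|$. For $|\delta|=|\beta|$, the coefficient of $u^\delta$ in the trace is the $q$--th root of the coefficient of $u^{\alpha+q(\delta-\beta)}$ in $F$. This is non--zero for $\delta=\beta$. For $\delta\neq\beta$ it is zero, because the exponent then has a negative entry. So every monomial of degree at most $\ell$ is the initial form of a global section of $K_X+L$, which proves the claim.
\end{proof}

\begin{thm}\label{thm:free}
Let $A$ be an ample divisor on a smooth projective threefold $X$. Let $e\geq2$, $0\leq\ell\leq2e-4$ and $f\geq4e+\ell$ be integers. Then $eK_X+fA$ separates $\ell$--jets at every closed point, and the bound on $f$ is sharp.

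In particular, $|2K_X+8A|$ is basepoint--free, and $(2,8)$ is the lexicographically minimal value of $(e(3),f(3))$.
\end{thm}

\begin{proof}
Fix $x\in X$ and a rational number $r\in(0,1)$ with $r>1-\varepsilon(A;x)$. Rescaling the divisor of Lemma~\ref{lem:mult}(2), we find an effective $D\sim_{\bQ}\lambda A$ with $0<\lambda<1$ and $\mult_xD=r$. Put $L=(e-1)K_X+fA$ and $t=4+\frac{\ell+2}{e-1}$, so that $4<t\leq6$. Then
\[
L-D\sim_{\bQ}(e-1)(K_X+tA)+(f-4e-\ell+2-\lambda)A,
\]
where the last coefficient is at least one. So $L-D$ is ample, and by Corollary~\ref{cor:main}(2),
\[
\varepsilon(L-D;x)\geq\ell+2+\varepsilon(A;x)>3+\ell-r.
\]
By Lemma~\ref{lem:jets}, the divisor $K_X+L=eK_X+fA$ separates $\ell$--jets at $x$.

If $A$ is a hyperplane in $\bP^3$, then $eK_X+fA$ has degree $f-4e$, so $f\geq4e+\ell$ is necessary. It remains to exclude $e(3)=1$. By \cite{GZZ22}, for every $f\geq1$ there are a smooth projective surface $S$ in positive characteristic and an ample divisor $A_S$ such that $|K_S+fA_S|$ has a basepoint. On $X=S\times\bP^1$, let $A$ be the sum of the pull--backs of $A_S$ and of a point of $\bP^1$. Then $K_X+fA$ restricts to $K_S+fA_S$ on the fibers of $X\to\bP^1$, so $|K_X+fA|$ has a basepoint as well.
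\end{proof}

\end{document}
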